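# Sharp conditions for posterior contraction under surrogate likelihoods in non-linear inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian-likelihood posteriors built from an approximate forward map and proxy noise variances. Seizilles and Siebel proved contraction at the nonparametric rate $\delta_N$ when the model error and any underestimation of the variances are of order $\delta_N^2$. We determine the exact tolerances. A model error of order $\delta_N$ in $L^2$ is admissible, and a larger one is not. For independent, possibly non-Gaussian errors, we identify a functional $\Gamma_N$ of the noise such that contraction holds for all locally Lipschitz forward maps if and only if $\Gamma_N=O(\delta_N^2)$. For homoscedastic Gaussian errors this means $(\sigma^2/s^2-1)_+=O(\delta_N)$. If the Lipschitz constants of the surrogate grow slowly enough, arbitrary proxy variances are admissible, and we find the critical growth exponent for the $L^2$-Lipschitz constant. We apply the results to reaction–diffusion and Navier–Stokes equations.

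## 1 Introduction

### 1.1 Surrogate posteriors for nonlinear inverse problems

Let $\mathcal G$ map a parameter $\theta$ to the solution of a partial differential equation, and suppose that we observe
$$Y_i=\mathcal G(\theta_0)(Z_i)+\varepsilon_i,\qquad i=1,\dots,N. \tag{1.1}$$
With the exact likelihood and a rescaled Gaussian prior $\Pi_N$, the posterior contracts about $\theta_0$ in a large class of such models (Monard, Nickl and Paternain 2021; Nickl 2023). In computations, $\mathcal G$ is replaced by an approximation $\widetilde{\mathcal G}$ and the noise variances $\sigma_i^2$ by proxies $s_i^2$. This gives the *surrogate posterior*
$$d\widetilde\Pi_N(\theta\mid D_N)\propto\exp\Big(-\frac12\sum_{i\le N}s_i^{-2}\,|Y_i-\widetilde{\mathcal G}(\theta)(Z_i)|^2\Big)\,d\Pi_N(\theta), \tag{1.2}$$
where $D_N=(Y_i,Z_i)_{i\le N}$. We ask how accurate $\widetilde{\mathcal G}$ and the $s_i^2$ must be for (1.2) to retain the contraction rate $\delta_N$ of the exact posterior.

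### 1.2 Prior works and contributions

The closest result is Theorem 3.12 of Seizilles and Siebel (2026), cited below as [SS]. It gives the rate $\delta_N$ for Gaussian errors if $\|\widetilde{\mathcal G}(\theta)-\mathcal G(\theta)\|_\infty\lesssim\delta_N^2$ on balls and $\widetilde{\mathcal G}$ grows at most quadratically. In addition, either all variances are overestimated with relative error tending to zero, or all relative errors are $\lesssim\delta_N^2$ and $\widetilde{\mathcal G}$ grows at most linearly. A sup-norm Lipschitz estimate and extra prior smoothness are also assumed.

Kleijn and van der Vaart (2006) treat misspecified regression over uniformly bounded classes. Results for fractional and Gibbs posteriors (Bhattacharya, Pati and Yang 2019; Grünwald and Mehta 2020; Syring and Martin 2023) typically require the likelihood ratio to have expectation at most one. Mildner (2026) relaxes this to abstract integrability and deviation hypotheses. Jambhale (2026) allows dependent Gaussian errors with the exact likelihood, and Burman and Lu (2025) study discretised data assimilation. Stuart and Teckentrup (2018) and Reimann et al. (2026) bound the distance between exact and surrogate posteriors.

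One would like the following statement: *a model error of order $\delta_N$ is harmless, whatever the proxy variances.* We show that the first half is true and the second is false in general, and we locate the boundary.

1. **Sufficiency (Theorem 3.6).** Contraction holds if the $L^2$ model error is $O(\delta_N)$ on balls and $\Gamma_N=O(\delta_N^2)$. No growth condition, sup-norm Lipschitz estimate, extra smoothness or Gaussianity is needed.
2. **Necessity (Theorem 3.9, Proposition 3.10).** Neither condition can be weakened. Underestimating a Gaussian variance by any fixed factor can make the posterior inconsistent, even under all the structural hypotheses of [SS].
3. **Arbitrary variances (Theorem 3.12, Proposition 3.13).** The desired statement does hold under a polynomial growth condition on the Lipschitz constants, with a sharp exponent in $L^2$.

We normalise the likelihood at the true regression function, so that the model error enters only through its square. We then divide by the best Gaussian location mixture, which makes tests unnecessary. The optimality inequality for this mixture is classical (Lindsay 1983; Li 1999). That Bayes can fail when mixtures fit better than the model is known from Grünwald and van Ommen (2017). Our use of many oscillating functions to imitate a mixture is in the spirit of Barron, Schervish and Wasserman (1999). The growth conditions in item 3 come from penalised least squares (Nickl, van de Geer and Wang 2020; Siebel 2025; [SS, Appendix B]), and slicing the prior by norm also appears in [SS].

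**Outline of the paper.** Section 2 fixes the setting and Section 3 states the results. Section 4 contains the examples, Section 5 the proofs, and Appendix A an additional argument for Navier–Stokes.

## 2 Setting

### 2.1 Notation and observation model

Let $\mathcal M$ be a bounded smooth domain in $\mathbb R^d$ or the torus $\mathbb T^d$, and let $V,W$ be Euclidean spaces. The parameter space is a separable normed space $\mathscr R\hookrightarrow L^2(\mathcal M,W)$. We write $X(M)$ for the closed centred ball of radius $M$ in a normed space $X$. Constants $c,C>0$ do not depend on $N$, and *w.h.p.* means with probability tending to one under (1.1).

The design points $Z_i$ are i.i.d. from a probability space $(\mathcal Z,\zeta)$. For functions $\mathcal Z\to V$, the $L^2(\zeta)$ norm is $\|\cdot\|_2$ and the supremum norm is $\|\cdot\|_\infty$. The maps $\mathcal G,\widetilde{\mathcal G}:\mathscr R\times\mathcal Z\to V$ are jointly measurable, and $d_{\mathcal G}(\theta,\theta')=\|\mathcal G(\theta)-\mathcal G(\theta')\|_2$. The surrogate $\widetilde{\mathcal G}$, the $s_i$ and the laws of the $\varepsilon_i$ may depend on $N$.

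### 2.2 Regularity conditions on the forward map

Fix $\kappa\ge0$ and let $\|\cdot\|_*$ be the norm of $(H^\kappa(\mathcal M,W))^*$.

**Condition 2.1 (Forward regularity).** For every $M$ and all $\theta,\theta'\in\mathscr R(M)$,
$$d_{\mathcal G}(\theta,\theta')\le C(M)\|\theta-\theta'\|_*,\qquad\|\mathcal G(\theta)\|_\infty\le C(M).\tag{F}$$

### 2.3 Conditions on the prior

**Condition 2.2 (Base prior).** $\Pi'$ is a centred Gaussian Borel measure on $\mathscr R$, not a point mass. For some $\alpha>0$, its RKHS $\mathscr H$ embeds continuously into $H^\alpha(\mathcal M,W)$, and into $H_c^\alpha(\mathcal M,W)$ if $\kappa\ge1/2$. The truth $\theta_0$ lies in $\mathscr H$.

Put
$$a=\frac{\alpha+\kappa}{d},\qquad\delta_N^*=N^{-a/(2a+1)}.$$
Fix any sequence with $\delta_N^*\le\delta_N\le1$ and write $n=N\delta_N^2$. Then
$$n\ge N^{1/(2a+1)},\qquad n^{-a}\le\delta_N.\tag{2.1}$$
The prior $\Pi_N$ is the law of $\theta'/\sqrt n$, where $\theta'\sim\Pi'$. We use the regularisation sets
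$$\Theta_N(M)=\{\theta_1+\theta_2\in\mathscr R(M):\ \|\theta_1\|_*\le M\delta_N,\ \|\theta_2\|_{\mathscr H}\le M\}.$$

## 3 Posterior contraction for misspecified models

**Condition 3.1 (Noise).** The $\varepsilon_i$ are independent, centred and independent of the design, and $\sup_{N,i}E|\varepsilon_i|^p<\infty$ for some $p>8a+4$. The weights $w_i=s_i^{-2}$ lie in a fixed interval $[w_0,w_\infty]\subset(0,\infty)$.

**Condition 3.2 (Model misspecification).** For every $M$ and all $\theta\in\mathscr R(M)$,
$$\|\widetilde{\mathcal G}(\theta)-\mathcal G(\theta)\|_2\le C(M)\delta_N,\qquad\|\widetilde{\mathcal G}(\theta)\|_\infty\le C(M).\tag{M}$$

Conditions 2.1, 2.2, 3.1 and 3.2 are in force unless stated otherwise.

### 3.1 Preliminary results

For $v,y\in V$ and $h:\mathcal Z\to V$, define
$$\lambda_i(v,y)=\exp\big(w_i\langle v,y\rangle-\tfrac12w_i|v|^2\big),\qquad\Lambda(h)=\prod_{i\le N}\lambda_i(h(Z_i),\varepsilon_i).$$
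With $h_\theta=\widetilde{\mathcal G}(\theta)-\mathcal G(\theta_0)$, the measure (1.2) is proportional to $\Lambda(h_\theta)\,d\Pi_N(\theta)$.

For a probability measure $\mu$ on $V$, let $m_{i,\mu}(y)=\int\lambda_i(v,y)\,\mu(dv)$. We define the *mixture gain*
$$\Gamma_N=\sup_\mu\frac1N\sum_{i\le N}E\log m_{i,\mu}(\varepsilon_i).\tag{3.1}$$
It measures how much better a location mixture of the assumed Gaussian laws fits the errors than those laws themselves. Taking $\mu$ to be the point mass at $0$, and using $\lambda_i(v,y)\le e^{w_i|y|^2/2}$, gives $0\le\Gamma_N\le C$.

**Proposition 3.3 (Values of the gain).**

(i) If $Ee^{\langle v,\varepsilon_i\rangle}\le e^{s_i^2|v|^2/2}$ for all $v$ and $i$, then $\Gamma_N=0$.

(ii) If $\varepsilon_i\sim\mathcal N(0,\sigma_i^2\mathrm{Id}_V)$ and $r_i=\sigma_i^2/s_i^2$, then
$$\Gamma_N\le\frac{\dim V}{4N}\sum_{i\le N}(r_i-1)_+^2 .$$
If moreover $\sigma_i=\sigma$ and $s_i=s$ for all $i$, with $r=\sigma^2/s^2\ge1$, then $\Gamma_N=\frac{\dim V}2(r-1-\log r)$.

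**Lemma 3.4 (Small ball bound).** W.h.p., $\int\Lambda(h_\theta)\,d\Pi_N(\theta)\ge e^{-Cn}$.

**Proposition 3.5 (Change of measure).** The supremum in (3.1) is attained at some $\mu^*$. Put $X_i=\log m_{i,\mu^*}(\varepsilon_i)$ and $\mathcal W=\exp(\sum_iX_i)$. For all measurable $h:\mathcal Z\to V$ and $\phi:\mathcal Z\to[0,\infty)$,
$$E\Big[\frac{\Lambda(h)}{\mathcal W}\prod_{i\le N}\phi(Z_i)\Big]\le\Big(\int\phi\,d\zeta\Big)^N.\tag{3.2}$$
Moreover,
$$\sum_iEX_i=N\Gamma_N,\qquad\sum_iEX_i^2\le3\sqrt n\,N\Gamma_N+o(n).\tag{3.3}$$

### 3.2 Basic contraction theorem

**Theorem 3.6 (Posterior contraction).** Suppose $\Gamma_N=O(\delta_N^2)$. For every $b>0$ there are $M,\rho>0$ such that, with $\bar\Theta_N=\{\theta\in\Theta_N(M):d_{\mathcal G}(\theta,\theta_0)\le\rho\delta_N\}$,
$$\int_{\bar\Theta_N^c}(1+\|\theta\|_{\mathscr R})\,d\widetilde\Pi_N(\theta\mid D_N)\le e^{-bN\delta_N^2}\quad\text{w.h.p.}\tag{C}$$
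This holds uniformly for $\theta_0$ in bounded subsets of $\mathscr H$.

We refer to this conclusion, for all $b$, as *property (C)*.

**Remark 3.7.** The hypotheses of [SS, Theorem 3.12] imply ours, with $\Gamma_N=0$ or $\Gamma_N=O(\delta_N^4)$. For Gaussian errors, Theorem 3.6 allows overestimation of the variances by any bounded factor, and underestimation of order $\delta_N$ in root mean square.

For a given model error $\epsilon_N$, one may take $\delta_N=\max(\delta_N^*,\epsilon_N,\sqrt{\Gamma_N})$ whenever this is at most one. The rate is then linear in the misspecification errors, whereas [SS, Corollary 3.15] gives their square root times a logarithm.

**Corollary 3.8 (Inverse problem).** Suppose that (C) holds and that, for some $\tau\in(0,1]$ and every $M$,
$$\|\theta-\theta'\|_{L^2}\le C(M)\,d_{\mathcal G}(\theta,\theta')^\tau,\qquad\theta,\theta'\in\mathscr R(M).\tag{IR}$$
Then for every $b$ there is $K$ such that $\widetilde\Pi_N(\|\theta-\theta_0\|_{L^2}>K\delta_N^\tau\mid D_N)\le e^{-bn}$ w.h.p. The surrogate posterior mean is within $O_P(\delta_N^\tau)$ of $\theta_0$ in $L^2$.

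*Proof.* Apply (IR) on $\bar\Theta_N$. By (C), the complement contributes at most $Ce^{-bn}=o(\delta_N^\tau)$ to the posterior mean of $\|\theta-\theta_0\|_{L^2}$. ∎

### 3.3 Necessity of the conditions

**Theorem 3.9 (Converse).** Fix any prior, truth, errors and weights as in Conditions 2.2 and 3.1, and suppose $\limsup\Gamma_N/\delta_N^2=\infty$. Then there are a design space, a map $\mathcal G$ satisfying (F), and a subsequence with $\Gamma_{N_k}/\delta_{N_k}^2\to\infty$, such that for $\widetilde{\mathcal G}=\mathcal G$,
$$\widetilde\Pi_{N_k}\Big(\|\theta-\theta_0\|_{L^2}\ge ck,\ \ d_{\mathcal G}(\theta,\theta_0)\ge c\sqrt{\Gamma_{N_k}}\ \Big|\ D_{N_k}\Big)\to1\quad\text{in probability.}$$
The map $\mathcal G$ can be built from any $\mathcal G_0$ satisfying (F). It inherits from $\mathcal G_0$ the estimate (IR) and the local sup-norm Lipschitz condition [FR3] of [SS]. For homoscedastic Gaussian errors with a common proxy variance, it also inherits any polynomial bound on $\|\mathcal G_0(\theta)\|_\infty$.

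Hence **(C) holds for all pairs $(\mathcal G,\widetilde{\mathcal G})$ satisfying (F) and (M) if and only if $\Gamma_N=O(\delta_N^2)$.** In the homoscedastic Gaussian case the criterion reads $(\sigma^2/s^2-1)_+=O(\delta_N)$, and it remains necessary within the smaller class of maps considered in [SS].

**Proposition 3.10 (The model tolerance is sharp).** Let $\Gamma_N=O(\delta_N^2)$, let $(\theta_N)$ be bounded in $\mathscr H$, and put $\epsilon_N=d_{\mathcal G}(\theta_N,\theta_0)$. Consider $\widetilde{\mathcal G}=\mathcal G+\mathcal G(\theta_0)-\mathcal G(\theta_N)$, which need not satisfy (M). Its $L^2$ error equals $\epsilon_N$ at every $\theta$, and for some $\rho$,
$$\widetilde\Pi_N\big(d_{\mathcal G}(\theta,\theta_0)\ge\epsilon_N-\rho\delta_N\mid D_N\big)\to1\quad\text{in probability.}$$

*Proof.* Here $h_\theta=\mathcal G(\theta)-\mathcal G(\theta_N)$, so (1.2) is the posterior with the exact map and truth $\theta_N$. Apply Theorem 3.6 and the triangle inequality. ∎

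If $\mathcal G$ is not constant on $\mathscr H$, then by continuity every sufficiently small $\epsilon_N$ occurs in this way.

### 3.4 Arbitrary proxy variances

The failure in Theorem 3.9 comes from parameters of large norm, where the Lipschitz constants are uncontrolled. Let $B^\eta$ be $C^\eta(\mathcal M,W)$ or $H^\eta(\mathcal M,W)$ with $\eta\ge0$, and put $a'=(\alpha-\eta)/d$.

**Condition 3.11 (Growth).** We have $\mathscr R\hookrightarrow B^\eta$. For some $0\le\gamma_2<2a$ and $0\le\gamma_\infty<2a'-1$, all $R\ge1$ and all $\theta,\theta'\in\mathscr R(R)$,
$$\|\widetilde{\mathcal G}(\theta)-\widetilde{\mathcal G}(\theta')\|_2\le CR^{\gamma_2}\|\theta-\theta'\|_*,\qquad\|\widetilde{\mathcal G}(\theta)-\widetilde{\mathcal G}(\theta')\|_\infty\le CR^{\gamma_\infty}\|\theta-\theta'\|_{B^\eta}.\tag{G}$$

**Theorem 3.12.** Under Condition 3.11, property (C) holds with no assumption on $\Gamma_N$. If (G) is only assumed for $\theta,\theta'$ in a Borel set $\mathcal A$, then (C) holds with the integral restricted to $\mathcal A$.

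**Proposition 3.13 (The exponent $2a$ is critical).** Let $V=W=\mathbb R$, $\mathscr R=B^\eta=H^\eta(\mathbb T^d)$ and $d/2<\eta<\alpha-d$. Let $\Pi'$ be the law of $\sum_jj^{-\alpha/d}g_je_j$, with i.i.d. standard normal $g_j$ and the real Fourier basis $(e_j)$ ordered by frequency. Let $\delta_N=\delta_N^*$, $\theta_0=0$, $\varepsilon_i\sim\mathcal N(0,\sigma^2)$ and $s_i=s$, for fixed $s<\sigma$.

Then some $\mathcal G=\widetilde{\mathcal G}$ satisfies (F), and (G) with $\gamma_2=2a$ and $\gamma_\infty=1<2a'-1$, but along a subsequence
$$\widetilde\Pi_N\big(d_{\mathcal G}(\theta,\theta_0)\le\rho\delta_N\mid D_N\big)\to0\quad\text{in probability, for every }\rho.$$

**Remark 3.14.** We do not claim that the bounds on $p$ and $\gamma_\infty$ are optimal; see Han and Wellner (2019) for the role of moments in least squares. The counterexamples are constructed maps, not PDE solution maps.

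## 4 Examples

In both examples the design is uniform on $[0,T]\times\mathbb T^d$, and $\mathcal G(\theta)=u_\theta$ is the solution with initial condition $\theta$. We take $\kappa=0$, $\delta_N=N^{-\alpha/(2\alpha+d)}$ and a prior as in Condition 2.2.

### 4.1 Example 1: The reaction–diffusion equation

Let $\partial_tu-\Delta u=f(u)$ with $f\in C_c^\infty(\mathbb R)$ and $d\le3$. Take $\mathscr R=H^\beta$ with $\beta>2+d$, and $\alpha>\beta+d/2$. Then (IR) holds with $\tau=\beta/(\beta+1)$ (Nickl 2024; see [SS, Section 4.1]).

**Theorem 4.1.** Let $\widetilde{\mathcal G}$ be the solution map for a reaction term $\tilde f$ with bounded Lipschitz constant and $\|\tilde f-f\|_\infty\lesssim\delta_N$. For all errors and proxy variances satisfying Condition 3.1, property (C) and Corollary 3.8 hold.

*Proof.* The heat semigroup is a contraction on $L^2$ and on $L^\infty$. Duhamel's formula and Grönwall's inequality give
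$$\sup_t\|\tilde u_\theta(t)-\tilde u_{\theta'}(t)\|_{L^q}\le C\|\theta-\theta'\|_{L^q}\quad(q=2,\infty),\qquad\|\tilde u_\theta-u_\theta\|_\infty\le C\|\tilde f-f\|_\infty,$$
and $\|\tilde u_\theta\|_\infty\le\|\theta\|_\infty+C$. The same bounds hold with $f$ in place of $\tilde f$. This verifies (F), (M) and (G), with $B^\eta=C^0$ and $\gamma_2=\gamma_\infty=0$. Apply Theorem 3.12. ∎

The variances therefore need not be estimated: $s_i=1$ will do.

### 4.2 Example 2: The Navier–Stokes equation

Let $\dot H^\beta_\diamond$ be the space of mean-zero, divergence-free fields in $H^\beta(\mathbb T^2,\mathbb R^2)$. With the Leray projector $P$, put $A=-P\Delta$ and $B[u,v]=P(u\cdot\nabla)v$, and consider
$$u'+\nu Au+B[u,u]=f,\qquad f\in\dot H^1_\diamond,\quad\nu>0.$$
Take $\mathscr R=\dot H_\diamond^\beta$ with $\beta>4$, and $\alpha>\beta+1$. Then (F) holds, as does (IR) with $\tau=\beta/(\beta+1)$ (Nickl and Titi 2024; Konen and Nickl 2025; see [SS, Section 4.2]).

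Let $\widetilde{\mathcal G}(\theta)=\tilde u$ be a strong solution of
$$\tilde u'+\tilde\nu A\tilde u+B[v,\tilde u]=\tilde f,\qquad\tilde u(0)=\theta.$$
Here $v=\tilde u$ if only the parameters are wrong, and $v$ is the previous iterate in an Oseen scheme.

**Theorem 4.2.** Suppose that for every $M$ and all $\theta\in\mathscr R(M)$ we have $\|\tilde u\|_\infty\le C(M)$ and
$$|\tilde\nu-\nu|+\|\tilde f-f\|_{H^{-1}}+\|v-\tilde u\|_{L^2([0,T]\times\mathbb T^2)}\le C(M)\delta_N.$$
Under Condition 3.1, property (C) and Corollary 3.8 hold in each of the following cases.

(i) $\Gamma_N=O(\delta_N^2)$.

(ii) $v=\tilde u$, the forcings $f,\tilde f$ are bounded in $H^4$, and $\beta\ge\beta_0$ for an absolute constant $\beta_0$. No assumption on $\Gamma_N$ is needed.

*Proof of (i).* The difference $g=\tilde u-u$ vanishes at $t=0$ and satisfies
$$g'+\tilde\nu Ag+B[v,g]+B[g+v-\tilde u,u]=(\nu-\tilde\nu)Au+\tilde f-f.$$
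Test with $g$. We have $\langle B[v,g],g\rangle=0$, and $|\langle B[z,u],g\rangle|\le\|z\|_{L^2}\|u\|_\infty\|\nabla g\|_{L^2}$ for divergence-free $z$. Young's inequality gives, for large $N$,
$$\tfrac d{dt}\|g\|_{L^2}^2\le C(M)\big(\|g\|_{L^2}^2+\|v-\tilde u\|_{L^2}^2+|\tilde\nu-\nu|^2\|\nabla u\|_{L^2}^2+\|\tilde f-f\|_{H^{-1}}^2\big).$$
Grönwall's inequality and the energy bound for $u$ yield (M), and Theorem 3.6 applies. ∎

Part (ii) is proved in Appendix A. For comparison, [SS] require accuracy $\delta_N^2/\log N$, with the forcing measured in $H^1$ and the last Oseen increment in $C^0([0,T],H^2)$. Our crude estimates give $\beta_0=500$, and we leave (ii) open for smaller $\beta$.

## 5 Proofs of Section 3

### 5.1 Small ball computations

We use the following standard facts. Items (P3)–(P5) can be found in Giné and Nickl (2021, Chapter 2).

- **(P1)** For $J\ge1$, the ball $\mathscr H(1)$ is covered by at most $e^J$ balls of $\|\cdot\|_*$-radius $CJ^{-a}$. If $a'>1/2$, it is also covered by at most $e^J$ balls of $B^\eta$-radius $CJ^{-a'}$ (Edmunds and Triebel 1996, Section 3.3; Nickl 2023, proof of Theorem 2.2.2).
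- **(P2)** If such a covering bound holds with exponent $q>1/2$ for a continuous norm $|||\cdot|||$ on $\mathscr R$, then $-\log\Pi'(|||\theta'|||\le t)\le Ct^{-2/(2q-1)}$ for $0<t\le1$ (Li and Linde 1999, Theorem 1.2).
- **(P3)** $\Pi'(S+\mathscr H(t))\ge\Phi(\Phi^{-1}(\Pi'(S))+t)$, where $\Phi$ is the normal distribution function (Borell's inequality).
- **(P4)** $\Pi'(\|\theta'\|_{\mathscr R}>t)\le Ce^{-ct^2}$ (Fernique's theorem).
- **(P5)** $\Pi'(h+S)\ge e^{-\|h\|_{\mathscr H}^2/2}\,\Pi'(S)$ for symmetric Borel sets $S$ and $h\in\mathscr H$.

**Lemma 5.1.**

(i) For some $M_0$, the set $B_N=\{\|\theta-\theta_0\|_*\le\delta_N,\ \|\theta-\theta_0\|_{\mathscr R}\le M_0\}$ has $\Pi_N(B_N)\ge e^{-Cn}$.

(ii) For large $M$, we have $\Pi_N(\Theta_N(M)^c)\le Ce^{-cM^2n}$. Moreover, $\Theta_N(M)$ splits into at most $e^n$ Borel cells of $\|\cdot\|_*$-diameter at most $CM\delta_N$.

(iii) Suppose $\mathscr R\hookrightarrow B^\eta$ and $a'>1/2$. For large $R$ there are Borel sets $S(R)\subset\mathscr R(R)\cap\Theta_N(CR)$ with $\Pi_N(S(R)^c)\le Ce^{-cR^2n}$. For each $1\le J\le R^2n$, the set $S(R)$ splits into at most $e^{2J}$ Borel cells of diameter at most $CRJ^{-a}$ in $\|\cdot\|_*$ and at most $CRJ^{-a'}$ in $B^\eta$.

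The constants do not depend on $M$, $R$ or $J$.

*Proof.* By (2.1), $\Pi_N(\|\theta\|_*\le\delta_N)\ge\Pi'(\|\theta'\|_*\le n^{1/2-a})\ge e^{-Cn}$. For $a>1/2$ the last step is (P2), and for $a\le1/2$ it holds because the radius is at least one. By (P4), a bound of this form survives intersection with a large ball $\mathscr R(M_0)$. Then (P5) gives (i).

Since $\Phi^{-1}(e^{-Cn})\ge-\sqrt{2Cn}$, the same bound together with (P3) and (P4) gives the probability estimate in (ii). The partition comes from (P1) with $J=n$.

For (iii), consider either norm, with exponent $q\in\{a,a'\}$; note that $a\ge a'$. Put $t=R\sqrt n$. By (P2), $\Pi'(|||\theta'|||\le Kt^{1-2q})\ge e^{-t^2/8}$ for a large constant $K$ and all large $t$. By (P3), the set
$$S_q=\{|||\theta|||\le KR(R^2n)^{-q}\}+\mathscr H(R)$$
has $\Pi_N$-probability at least $\Phi(t/2)\ge1-e^{-R^2n/8}$. By (P1), it is covered by at most $e^J$ balls of radius $CRJ^{-q}$ when $J\le R^2n$. Let $S(R)$ be the intersection of $\mathscr R(R)$ with both sets $S_q$, and intersect the two partitions. ∎

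*Proof of Lemma 3.4.* On $B_N$, conditions (F) and (M) give $\|h_\theta\|_2\le C\delta_N$ and $\|h_\theta\|_\infty\le C$. Let $\pi$ be $\Pi_N$ conditioned on $B_N$. The variables
$$T_i=\int\log\lambda_i(h_\theta(Z_i),\varepsilon_i)\,d\pi(\theta)$$
are independent, with $ET_i\ge-C\delta_N^2$ and $ET_i^2\le C\delta_N^2$. By Chebyshev's inequality, $\sum_iT_i\ge-Cn$ w.h.p. By Jensen's inequality, $\int\Lambda(h_\theta)\,d\Pi_N\ge\Pi_N(B_N)\exp(\sum_iT_i)$. ∎

### 5.2 Proofs for the change of measure

*Proof of Proposition 3.3.* In (i), $E\lambda_i(v,\varepsilon_i)\le1$ for all $v$, so $E\log m_{i,\mu}(\varepsilon_i)\le0$ by Jensen's inequality.

In (ii), this covers the indices with $r_i\le1$. For the others, write $\varphi_s$ for the $\mathcal N(0,s^2\mathrm{Id}_V)$ density. Then $m_{i,\mu}=(\varphi_{s_i}*\mu)/\varphi_{s_i}$, so
$$E\log m_{i,\mu}(\varepsilon_i)=\mathrm{KL}(\varphi_{\sigma_i},\varphi_{s_i})-\mathrm{KL}(\varphi_{\sigma_i},\varphi_{s_i}*\mu)\le\tfrac{\dim V}2(r_i-1-\log r_i).$$
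Equality holds for $\mu=\mathcal N(0,(\sigma_i^2-s_i^2)\mathrm{Id}_V)$. Finally, $r-1-\log r\le(r-1)^2/2$ for $r\ge1$. ∎

*Proof of Proposition 3.5.* The sub-probability measures on $V$ form a compact metrisable space in the vague topology. The map $\mu\mapsto m_{i,\mu}(y)$ is continuous, because $\lambda_i(\cdot,y)$ vanishes at infinity. Since $\log m_{i,\mu}(y)\le w_i|y|^2/2$, Fatou's lemma shows that the functional in (3.1) is upper semicontinuous. It therefore has a maximiser $\mu^*$. This measure is nonzero, and it has mass one because normalising would otherwise increase the functional.

Write $m_i=m_{i,\mu^*}$. Mixing $\mu^*$ with a point mass at $v$ gives, for $0<t\le1/2$,
$$\frac1N\sum_iE\,\frac1t\log\Big(1-t+t\,\frac{\lambda_i(v,\varepsilon_i)}{m_i(\varepsilon_i)}\Big)\le0.$$
The integrands are at least $-2$. Letting $t\downarrow0$ and using Fatou's lemma, we obtain
$$\frac1N\sum_iE\,\frac{\lambda_i(v,\varepsilon_i)}{m_i(\varepsilon_i)}\le1\qquad\text{for all }v\in V.\tag{5.1}$$
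By independence, the left side of (3.2) equals
$$\prod_i\int\phi(z)\,E\,\frac{\lambda_i(h(z),\varepsilon_i)}{m_i(\varepsilon_i)}\,\zeta(dz).$$
The arithmetic–geometric mean inequality and (5.1) now give (3.2).

Taking $v=0$ in (5.1) gives $\sum_iE(e^{-X_i}-1+X_i)\le N\Gamma_N$. For $t\ge1$ and $x\le t$, one has $x^2\le3t(e^{-x}-1+x)$. Also $X_i\le w_\infty|\varepsilon_i|^2/2$, so $E[X_i^2;X_i>t]\le Ct^{2-p/2}$. With $t=\sqrt n$, this yields
$$\sum_iEX_i^2\le3\sqrt n\,N\Gamma_N+Cn\cdot Nn^{-p/4}.$$
By (2.1) and $p>8a+4$, we have $Nn^{-p/4}\to0$. This proves (3.3). ∎

### 5.3 Proof of Theorem 3.6

By (3.3) and Chebyshev's inequality, $\mathcal W\le e^{Cn}$ w.h.p. By Lemma 3.4, it suffices to show for any given $K$ that, for suitable $M$ and $\rho$,
$$\int_{\bar\Theta_N^c}(1+\|\theta\|_{\mathscr R})\Lambda(h_\theta)\,d\Pi_N\le e^{-Kn}\quad\text{w.h.p.}\tag{5.2}$$

**Step 1: Outside the regularisation set.** By (3.2) with $\phi=1$, Lemma 5.1(ii) and the Cauchy–Schwarz inequality,
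$$E\Big[\frac1{\mathcal W}\int_{\Theta_N(M)^c}(1+\|\theta\|_{\mathscr R})\Lambda(h_\theta)\,d\Pi_N\Big]\le Ce^{-cM^2n/2}.$$
By Markov's inequality, this part of (5.2) is at most $\frac12e^{-Kn}$ w.h.p. once $M$ is large. Fix such an $M$. Constants may now depend on $M$, but not on $\rho$.

**Step 2: Inside the regularisation set.** Split $F=\{\theta\in\Theta_N(M):d_{\mathcal G}(\theta,\theta_0)>\rho\delta_N\}$ into at most $e^n$ nonempty cells $F_k$ as in Lemma 5.1(ii), and pick $\theta_k\in F_k$. For $\theta\in F_k$, put
$$g_k=\mathcal G(\theta_k)-\mathcal G(\theta_0),\qquad u_\theta=h_\theta-g_k.$$
By (F) and (M), $\|g_k\|_2>\rho\delta_N$, $\|u_\theta\|_2\le C\delta_N$, and both functions are bounded by $C$.

For $u,g,y\in V$, the inequality $-\langle u,g\rangle\le|u|^2+|g|^2/4$ gives
$$\lambda_i(u+g,y)\le\lambda_i(u,y)\,e^{w_i|u|^2}\Big[\lambda_i(g/4,y)\,e^{-w_i|g|^2/32}\Big]^4.$$
Hence $\Lambda(h_\theta)\le I_\theta\Psi_k^4$ on $F_k$, where
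$$I_\theta=\Lambda(u_\theta)\,e^{w_\infty\sum_i|u_\theta(Z_i)|^2},\qquad\Psi_k=\Lambda(g_k/4)\,e^{-\frac{w_0}{32}\sum_i|g_k(Z_i)|^2}.$$
By (3.2) and the boundedness of $u_\theta$ and $g_k$,
$$E[I_\theta/\mathcal W]\le e^{CN\|u_\theta\|_2^2}\le e^{Cn},\qquad E[\Psi_k/\mathcal W]\le e^{-cN\|g_k\|_2^2}\le e^{-c\rho^2n}.$$
By Markov's inequality, w.h.p. $\int_FI_\theta\,d\Pi_N\le\mathcal We^{(C+1)n}$ and $\sum_k\Psi_k\le\mathcal We^{(2-c\rho^2)n}$. Thus $F$ contributes at most $(1+M)e^{(C-4c\rho^2)n}$ to (5.2), which suffices for large $\rho$.

All constants depend on $\theta_0$ only through a bound on $\|\theta_0\|_{\mathscr H}$. ∎

### 5.4 Proof of Theorem 3.12

Write $\langle h,\varepsilon\rangle_N=\sum_iw_i\langle h(Z_i),\varepsilon_i\rangle$ and $|h|_N^2=\sum_iw_i|h(Z_i)|^2$. We prove (5.2) with the integral restricted to $\mathcal A$.

**Step 1: Truncation.** Let $U=n^{1/4}$. Since $NU^{-p}\to0$, w.h.p. $\max_i|\varepsilon_i|\le U$. Let $\varepsilon_i'$ be the centred version of $\varepsilon_i1\{|\varepsilon_i|\le U\}$. The subtracted mean has norm at most $CU^{1-p}\le Cn^{-a}\le C\delta_N$. On the truncation event, therefore,
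$$\log\Lambda(h)\le\langle h,\varepsilon'\rangle_N-\tfrac14|h|_N^2+Cn\quad\text{for all }h.\tag{5.3}$$
Conditionally on the design,
$$Ee^{\langle h,\varepsilon'\rangle_N}\le e^{CU^2|h|_N^2}\ \text{ for all }h,\qquad Ee^{\langle h,\varepsilon'\rangle_N}\le e^{C|h|_N^2}\ \text{ if }\|h\|_\infty\le C/U.\tag{5.4}$$
The first bound is Hoeffding's lemma. The second uses $e^x\le1+x+Cx^2$ for bounded $x$, and the bounded variances.

**Step 2: One level.** Choose $\epsilon\in(0,1)$ with
$$\gamma_2-(2-2\epsilon)a\le-\epsilon,\qquad\gamma_\infty+1-(2-2\epsilon)a'\le0.$$
Let $F\subset S(R)\cap\mathcal A$ be a nonempty Borel set, and put $J=R^{2-2\epsilon}n$ and $J_0=J/U^2$. Constants in this step do not depend on $R$.

Lemma 5.1(iii) with $J_0$ splits $F$ into at most $e^{2J_0}$ *coarse* cells. By (G), on each of them
$$\|h_\theta-h_{\theta'}\|_\infty\le CR^{\gamma_\infty+1}J_0^{-a'}\le Cn^{-a'/2}\le C/U.$$
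Refining by the partition for $J$ gives at most $e^{4J}$ *fine* cells. On each of them
$$\|h_\theta-h_{\theta'}\|_2\le CR^{\gamma_2+1}J^{-a}\le CR^{1-\epsilon}\delta_N,\quad\text{so that}\quad N\|h_\theta-h_{\theta'}\|_2^2\le CJ.$$

Pick $\theta_k$ in the $k$th fine cell and put $g_k=h_{\theta_k}$. Among the $g_l$ from the same coarse cell, let $g_k^\circ$ be the first with smallest $|\cdot|_N$. This choice depends only on the design, and
$$|g_k^\circ|_N\le|g_k|_N,\qquad|g_k-g_k^\circ|_N\le2|g_k|_N,\qquad\|g_k-g_k^\circ\|_\infty\le C/U.$$
Apply Chernoff's bound conditionally on the design, using (5.4) for small multiples of these functions. There are at most $e^{2J_0}$ distinct $g_k^\circ$. By union bounds, with probability at least $1-2e^{-J_0}$, for all $k$,
$$\langle g_k^\circ,\varepsilon'\rangle_N\le\tfrac1{128}|g_k^\circ|_N^2+CU^2J_0,\qquad\langle g_k-g_k^\circ,\varepsilon'\rangle_N\le\tfrac1{128}|g_k-g_k^\circ|_N^2+CJ.$$
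Adding these gives $\langle g_k,\varepsilon'\rangle_N\le\frac1{16}|g_k|_N^2+CJ$.

For $\theta$ in the $k$th fine cell, put $u_\theta=h_\theta-g_k$. Since $|h_\theta|_N^2\ge\frac12|g_k|_N^2-|u_\theta|_N^2$, inequality (5.3) yields
$$\log\Lambda(h_\theta)\le\langle u_\theta,\varepsilon'\rangle_N+\tfrac14|u_\theta|_N^2-\tfrac1{16}|g_k|_N^2+CJ.$$
By (5.4) and the boundedness of $u_\theta$, the exponential of the first two terms has expectation at most $e^{CN\|u_\theta\|_2^2}\le e^{CJ}$. We now use Markov's inequality. On the truncation event, outside a set of probability $3e^{-J_0}$,
$$\int_F\Lambda(h_\theta)\,d\Pi_N\le\Pi_N(F)\exp\Big(CJ-\tfrac1{16}\min_k|g_k|_N^2\Big).\tag{5.5}$$

**Step 3: Slicing.** Put $R_j=2^jR$. Apply (5.5) at level $R_j$ to
$$F_j=\big(\mathcal A\cap S(R_j)\big)\setminus\bigcup_{0\le i<j}S(R_i),\qquad j\ge1.$$
These sets cover $\mathcal A\setminus S(R)$ up to a prior null set, and $\Pi_N(F_j)\le Ce^{-cR_j^2n/4}$. The exceptional probabilities sum to at most $3\sum_j\exp(-R_j^{2-2\epsilon}\sqrt n)\to0$. The total contribution to (5.2) is at most
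$$\sum_{j\ge1}C(1+R_j)\exp\big(CR_j^{2-2\epsilon}n-cR_j^2n/4\big)\le\tfrac12e^{-Kn}$$
for large $R$. Fix such an $R$, and take $M$ with $S(R)\subset\Theta_N(M)$.

**Step 4: The inner set.** Apply (5.5) to $F=\{\theta\in S(R)\cap\mathcal A:d_{\mathcal G}(\theta,\theta_0)>\rho\delta_N\}$. By (F) and (M), $\|g_k\|_\infty\le C(R)$ and $\|g_k\|_2\ge\rho\delta_N/2$ for large $\rho$. Hence $Ee^{-|g_k|_N^2}\le e^{-c(R)\rho^2n}$. A union bound gives $\min_k|g_k|_N^2\ge c(R)\rho^2n-5J$ w.h.p. Taking $\rho$ large completes the proof. ∎

### 5.5 Proofs of Theorem 3.9 and Proposition 3.13

If $\mathcal E$ is a deterministic space of functions of dimension $m$ and $t>0$, then
$$E\sup_{h\in\mathcal E}\big(\langle h,\varepsilon\rangle_N-t|h|_N^2\big)\le Cm/t.\tag{5.6}$$
Indeed, the supremum is $(4t)^{-1}$ times the squared norm of an orthogonal projection of $(\sqrt{w_i}\varepsilon_i)_i$. The projection has rank at most $m$ and depends only on the design.

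**A common construction.** Choose a smooth $\varphi$ such that $\ell(\theta)=\langle\theta,\varphi\rangle_{L^2}$ has variance one under $\Pi'$. Put
$$\psi=\int\ell(\theta)\,\theta\,d\Pi'(\theta)\in\mathscr H,\qquad\theta^\perp=\theta-\ell(\theta)\psi,\qquad x=\ell(\theta-\theta_0).$$
Under $\Pi_N$, the variable $x\sim\mathcal N(-\ell(\theta_0),1/n)$ is independent of $\theta^\perp$.

Let $\mathcal G_0$ satisfy (F) on $(\mathcal Z_0,\zeta_0)$. Set $\mathcal Z=\mathcal Z_0\sqcup[0,1)\sqcup\{z_1\}\sqcup\{z_2\}$. Each part has mass $1/4$, distributed according to $\zeta_0$ on the first and uniformly on the second. With a unit vector $v_0\in V$, define
$$\mathcal G(\theta)=\mathcal G_0(\theta^\perp)\ \text{ on }\mathcal Z_0,\qquad\mathcal G(\theta)=\xi_\theta\ \text{ on }[0,1),\qquad\mathcal G(\theta)(z_j)=\frac{\omega(x)\,x^j}{1+x^2}\,v_0.$$
We will choose intervals $I_k=[R_k,R_k+1]$ with $R_k\ge k+1+|\ell(\theta_0)|$ and $R_{k+1}\ge R_k+2$. The function $\xi_\theta$ vanishes unless $x\in\bigcup_kI_k$. The function $\omega$ equals $1$ on $(-\infty,1]$, equals a constant $\omega_k>0$ on $I_k$, and is linear in between. In particular, $\mathcal G(\theta_0)=0$ outside $\mathcal Z_0$.

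We assume that either $\xi_\theta$ depends only on $x$, or $\mathcal G_0=0$. In both cases the observations in $\mathcal Z_0$ cancel from the posterior law of $x$. Let $\chi$ be the function equal to $1$ on $[\frac14,\frac34]$, zero outside $[0,1]$, and linear in between.

**Lemma 5.2.** Suppose that, whatever the value of $R_k$, the following is possible for arbitrarily large $N$. One can define $\xi_\theta$ for $x\in I_k$, with values in a finite-dimensional space of step functions, and find $Q\in[8R_k^2n,CN]$, such that with probability at least $1-C/k$,
$$\int_{I_k}E_{\Pi_N}\Big[\prod_{i:Z_i\in[0,1)}\lambda_i(\xi_\theta(Z_i),\varepsilon_i)\ \Big|\ x\Big]\,dx\ge e^Q.\tag{5.7}$$
Then $R_k$, $N_k$, $Q_k$ and bounded $\omega_k$ can be chosen so that $\widetilde\Pi_{N_k}(x\in I_k\mid D_{N_k})\to1$ in probability. Moreover, $d_{\mathcal G}(\theta,\theta_0)\ge c\sqrt{Q_k/N_k}$ whenever $x\in I_k$.

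*Proof.* Given $R_k$ and the earlier stages, choose a large admissible $N=N_k$ and its $Q=Q_k$. Put $\omega_k^2=Q/(12w_\infty N)$. Then choose $R_{k+1}$ with $\Pi_N(x\ge R_{k+1})\le e^{-kN}$. We bound the unnormalised posterior mass of three regions, omitting the factor from $\mathcal Z_0$. Each bound holds with probability at least $1-C/k$.

- **$x<R_{k+1}$ and $x\notin I_k$.** Outside $\mathcal Z_0$, the functions $h_\theta$ lie in a finite-dimensional space that was fixed before $N$ was chosen. By (5.6), the mass is at most $e^n$ for large $N$.
- **$x\ge R_{k+1}$.** The likelihood ratio is at most $\exp(\frac12\sum_iw_i|\varepsilon_i|^2)\le e^{kN}$, so the mass is at most one.
- **$x\in I_k$.** The prior density of $x$ is at least $e^{-2R_k^2n}\ge e^{-Q/4}$. By Chebyshev's inequality, $|\sum_{i:Z_i=z_j}w_i\varepsilon_i|\le w_\infty\omega_kN$ for $j=1,2$, outside an event of probability $C/Q$. The two atoms then contribute a factor at least $e^{-3w_\infty\omega_k^2N}=e^{-Q/4}$. By (5.7), the mass is at least $e^{Q/2}\ge e^{4n}$.

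The third region dominates. For $x\in I_k$, the value at $z_2$ gives $d_{\mathcal G}(\theta,\theta_0)\ge\omega_k/4$. ∎

*Proof of Theorem 3.9.* Given $R_k$, take $N$ large with $Q:=N\Gamma_N/16\ge8R_k^2n$. The sum $\sum_iX_i1\{Z_i\in[0,1)\}$ has mean $N\Gamma_N/4$ and, by (3.3), variance at most $C(N\Gamma_N)^{3/2}$. It therefore exceeds $N\Gamma_N/8$ with probability at least $1-1/k$.

Choose $K$ with $P(\max_i|\varepsilon_i|>K)\le1/k$. The functions $\lambda_i(\cdot,y)$, $|y|\le K$, are uniformly bounded and equicontinuous. So there is a finitely supported $\mu$ with $m_{i,\mu}(y)\ge2^{-1/N}m_{i,\mu^*}(y)$ for all $i$ and all $|y|\le K$.

Divide $[0,1)$ into $kN^2$ equal cells. With probability at least $1-1/k$, no cell contains two design points. Consider the random step function whose values on the cells are i.i.d. from $\mu$. List its realisations as $f_1,\dots,f_L$, with probabilities $\pi_l>0$.

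Divide $I_k$ into consecutive intervals $[x_l,x_l+\pi_l]$, and on the $l$th set $\xi_\theta=\chi((x-x_l)/\pi_l)f_l$. On the events just described, the left side of (5.7) is at least
$$\frac12\sum_l\pi_l\prod_{i:Z_i\in[0,1)}\lambda_i(f_l(Z_i),\varepsilon_i)=\frac12\prod_{i:Z_i\in[0,1)}m_{i,\mu}(\varepsilon_i)\ge\frac14e^{N\Gamma_N/8}\ge e^Q.$$
Lemma 5.2 applies. Since $|x|\le C\|\theta-\theta_0\|_{L^2}$, the displayed claim of the theorem follows.

It remains to check the regularity of $\mathcal G$. The functional $\ell$ is continuous for $\|\cdot\|_*$, and $\theta\mapsto\theta^\perp$ is bounded in the norms of $(H^\kappa)^*$, $\mathscr R$ and $B^\eta$. Outside $\mathcal Z_0$, the map $\mathcal G$ is a locally Lipschitz function of $x$ in the supremum norm. Hence (F) and [FR3] are inherited.

The curve $x\mapsto\omega(x)(x,x^2)/(1+x^2)$ vanishes only at $0$, where its first coordinate has derivative one. Elsewhere, $x$ is the ratio of its two coordinates. So the curve is injective, with Lipschitz inverse on compact intervals, and (IR) is inherited.

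In the homoscedastic Gaussian case, let $r=\sigma^2/s^2>1$ and $y=(r-1)/r^2\le1/4$. Replace $\mu^*$ by the uniform law on $\{\pm s\sqrt y\,v_0\}$. Then $X_i=\log\cosh(\sqrt{ry}\,g_i)-y/2$ with standard normal $g_i$. From $t^2/2-t^4/12\le\log\cosh t\le t^2/2$ we get
$$EX_i\ge\frac{(r-1)^2}{4r^2}\ge c\Gamma_N,\qquad EX_i^2\le Cy^2\le C\Gamma_N.$$
The argument above goes through with $Q=cN\Gamma_N$. Now $\mathcal G$ is uniformly bounded outside $\mathcal Z_0$, so polynomial bounds are inherited as well. ∎

*Proof of Proposition 3.13.* Write $\theta_j$ for the Fourier coefficients, so that $\|\theta\|_{H^t}^2\asymp\sum_jj^{2t/d}\theta_j^2$. Take $\mathcal G_0=0$ and $x=\theta_1$. Put $r=\sigma^2/s^2$ and $c_r=(r-1-\log r)/4>0$.

Given $R_k$ and a large $N$, let $J=\lceil8R_k^2n/c_r\rceil$ and $Q=c_rJ$. Divide $[0,1)$ into equal cells $\Delta_{J+1},\dots,\Delta_{2J}$. For $x\in I_k$, set
$$\xi_\theta=\chi(x-R_k)\,A_k\theta,\qquad A_k\theta=2\delta_N\sqrt{(\sigma^2-s^2)J}\sum_{j=J+1}^{2J}j^{\alpha/d}\theta_j1_{\Delta_j}.$$
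Under $\Pi_N$, the values of $A_k\theta$ on the cells are i.i.d. $\mathcal N(0,4(\sigma^2-s^2)J/N)$ and independent of $x$.

Let $N_j'$ be the number of design points in $\Delta_j$, and put $y_j=4(r-1)JN_j'/N$. Since $a>1/2$, we have $J^2/N\to0$. Chebyshev's inequality and a union bound give $\max_j|y_j-(r-1)|\to0$ in probability.

Where $\chi=1$, Gaussian integration shows that the logarithm of the integrand in (5.7) equals
$$\frac12\sum_j\Big(\frac{ry_j}{1+y_j}\,G_j^2-\log(1+y_j)\Big)=(2c_r+o_P(1))J.$$
Here the $G_j$ are the standardised sums of the errors in the cells, which are i.i.d. standard normal given the design. Thus (5.7) holds. By Lemma 5.2, the posterior concentrates on a set where $d_{\mathcal G}(\theta,\theta_0)\ge cR_k\delta_{N_k}$, and $R_k\to\infty$.

Since $\delta_N=n^{-a}$, we have
$$\|A_k\theta\|_{L^2}\le C\delta_NJ^a\|\theta\|_*\le CR_k^{2a}\|\theta\|_*,\qquad\|A_k\theta\|_\infty\le C(R_k)\,n^{1/2+a'-a}\|\theta\|_{H^\eta}.$$
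As $a-a'=(\eta+\kappa)/d>1/2$, we can take $N_k$ so large that $\|A_k\theta\|_\infty\le\|\theta\|_{H^\eta}$.

For $\theta,\theta'\in\mathscr R(R)$, at most two stages contribute to $\xi_\theta-\xi_{\theta'}$, and both have $R_k\le CR$. Varying the factor $\chi$ costs at most $CR|\theta_1-\theta_1'|$. The values at the atoms are globally Lipschitz in $x$. This gives (G) with $\gamma_2=2a$ and $\gamma_\infty=1$, and hence (F). ∎

## Appendix A: Arbitrary variances for Navier–Stokes

*Proof of Theorem 4.2(ii).* Condition (M) was checked in part (i). Take $\beta\ge500$.

**A priori bounds.** Let $\|\theta\|_{H^4}\le L$ with $L\ge1$. The standard energy estimate $\frac d{dt}\|\tilde u\|_{H^4}\le C(1+\|\tilde u\|_{H^4}^2)$ (Majda and Bertozzi 2002, Chapter 3) gives $\|\tilde u(t)\|_{H^4}\le CL$ for $t\le c/L$.

On all of $[0,T]$, the maximum principle for the vorticity gives $\|\tilde u\|_\infty\le CL$. Using $\|\tilde u\otimes\tilde u\|_{H^4}\le C\|\tilde u\|_\infty\|\tilde u\|_{H^4}$, we get
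$$\tfrac d{dt}\|\tilde u\|_{H^4}^2+c\|\tilde u\|_{H^5}^2\le C\|\tilde u\|_\infty^2\|\tilde u\|_{H^5}^{8/5}\|\tilde u\|_{L^2}^{2/5}+C.$$
Young's inequality then gives $\sup_t\|\tilde u\|_{H^4}\le CL^6$. By the equation, $|\nabla\tilde u|\le C\|\tilde u\|_{H^4}$ and $|\partial_t\tilde u|\le C(1+\|\tilde u\|_{H^4}^2)$. The same bounds hold for $u_{\theta_0}$.

**Bounded $H^4$-norm.** Let $\mathcal A=\{\|\theta\|_{H^4}\le1+2\|\theta_0\|_{H^4}\}$. For $\theta,\theta'\in\mathcal A$ and $j\in\{0,2\}$, the difference $g=\tilde u_\theta-\tilde u_{\theta'}$ satisfies
$$\tfrac d{dt}\|g\|_{H^j}^2+c\|g\|_{H^{j+1}}^2\le C\|g\|_{H^j}\|g\|_{H^{j+1}}.$$
This holds because multiplication by an $H^2$ function is bounded on $H^j$. So (G) holds on $\mathcal A$, with $B^\eta=H^2$ and $\gamma_2=\gamma_\infty=0$. By Theorem 3.12, it remains to prove (5.2) for the integral over $\mathcal A^c$.

**Very large $\mathscr R$-norm.** W.h.p. $|\varepsilon|_N^2:=\sum_iw_i|\varepsilon_i|^2\le CN$, so that $\Lambda\le e^{CN}$. By (P4), the set $\{\|\theta\|_{\mathscr R}>\sqrt N\}$ contributes at most $Ce^{CN-cNn}$.

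**The remaining parameters.** Let $\theta\notin\mathcal A$ and $\|\theta\|_{\mathscr R}\le\sqrt N$. Put $L=\|\theta\|_{H^4}$ and $\varsigma=N^{2/(\beta-4)}$. Since $\|\theta-\theta_0\|_{H^4}\ge L/2$, interpolation between $L^2$ and $H^\beta$ gives $\|\theta-\theta_0\|_\infty\ge cL/\varsigma$.

We have $h_\theta(0,\cdot)=\theta-\theta_0$. The short-time bounds therefore give $|h_\theta|\ge cL/\varsigma$ on a box with time side $c/(L\varsigma)$ and space sides $c/\varsigma$. Its measure is at least $N^{-3/4}$.

W.h.p., every box of measure at least $N^{-3/4}$ contains a fixed fraction of its expected number of design points. Indeed, each such box contains a dyadic box of comparable measure, and Chernoff's bound applies to the polynomially many dyadic boxes involved. Hence
$$|h_\theta|_N^2\ge cNL\varsigma^{-5}.$$

If $L\ge\varsigma^6$, then $\log\Lambda(h_\theta)\le|\varepsilon|_N^2-\frac14|h_\theta|_N^2\le-N$ for large $N$.

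If $L<\varsigma^6$, then $h_\theta$ has Lipschitz constant at most $C\varsigma^{72}$. So it lies within $C\varsigma^{-6}$, in the supremum norm, of a step function $\bar h$ on a fixed grid with $C\varsigma^{234}$ cells. Since $\varsigma^{240}=o(N)$, (5.6) shows that w.h.p.
$$\langle\bar h,\varepsilon\rangle_N-\tfrac18|\bar h|_N^2\le N\varsigma^{-6}$$
for all such step functions. Also $\langle h_\theta-\bar h,\varepsilon\rangle_N\le CN\varsigma^{-6}$ and $\frac18|\bar h|_N^2\le\frac14|h_\theta|_N^2+CN\varsigma^{-12}$. Therefore
$$\log\Lambda(h_\theta)\le CN\varsigma^{-6}-\tfrac14|h_\theta|_N^2\le-cN\varsigma^{-5}.$$

In both cases the bound is uniform in $\theta$. Since $N\varsigma^{-5}/n\to\infty$, (5.2) follows. ∎
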